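\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pst}{\mathcal{P}_{st}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Lin}{\textsc{Lin}SPP$_d$}

\begin{document}

\title{Linearizing quadratic and higher-order shortest path problems beyond acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linearization beyond acyclic digraphs}
\institute{}
\maketitle

\begin{abstract}
In the order-$d$ shortest path problem a path pays for each set of at most $d$ of its arcs or edges. The linearization problem asks whether these costs agree with a linear cost function on all simple $s$-$t$-paths. It is known to be polynomially solvable on acyclic digraphs and coNP-complete on general digraphs. We prove that for every fixed $d$ it is polynomially solvable on all undirected graphs, which is new already in the quadratic case. More generally, we solve it on all mixed graphs whose strong components are undirected or have bounded directed treewidth. For bounded directed treewidth the order $d$ need not be fixed, and the time is polynomial in the length of the list of nonzero costs. The main ingredient is a characterization for undirected graphs: it suffices to test paths that cross certain precomputed cuts only $d^{\bigO(1)}$ times.
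\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about recognizing nonlinear shortest path problems that are linear in disguise. Let $G=(V,E)$ be a \emph{mixed graph} with $m$ \emph{links}. Each link is either a directed \emph{arc} or an undirected \emph{edge}. Given vertices $s\ne t$, let $\Pst$ be the set of simple $s$-$t$-paths that traverse arcs forwards and edges in either direction. We identify a path with its set of links. A cost function $q$ of \emph{order $d$} assigns a number to every subset of $E$, with $q(S)=0$ whenever $|S|>d$. The \emph{Order-$d$ Shortest Path Problem} (SPP$_d$) is to minimize
\[
 f_q(P):=\sum_{S\subseteq P}q(S)
\]
over $\Pst$. The case $d=2$ is the \emph{Quadratic Shortest Path Problem} (QSPP), which is NP-hard~\cite{rostami}.

\begin{definition}
A function $c\colon E\to\R$ \emph{linearizes} $q$ if $f_q(P)=\sum_{e\in P}c(e)$ for all $P\in\Pst$. The instance is \emph{linearizable} if such a function exists.
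\end{definition}

Linearizability was introduced by Bookhold~\cite{bookhold} for the quadratic assignment problem. It has also been studied for other problems, such as quadratic spanning trees~\cite{custic}, and it is a source of lower bounds in branch and bound algorithms~\cite{huso21}.

For the QSPP, Hu and Sotirov solved the linearization problem first on directed grids~\cite{huso18} and then on all acyclic digraphs, in time $\bigO(|V|m^3)$~\cite{huso21}. The work closest to ours is that of \c{C}ela, Klinz, Lendl, Woeginger and Wulf~\cite{cela}. They characterized the linearizable instances on acyclic digraphs by a local condition on four paths, and solved the linearization problem for the SPP$_d$ on such digraphs in time $\bigO(d^2m^d)$. Their arguments need acyclicity, because they combine arbitrary $s$-$v$-paths with arbitrary $v$-$t$-paths. On general digraphs the problem is coNP-complete for $d=2$~\cite{cela21}. We know of no earlier polynomial algorithm for arbitrary undirected graphs, even for $d=2$.

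A related line of research looks for paths in undirected graphs whose total label in a group avoids a bounded set of values~\cite{huynh,kawase,liuyoo}. There the value of a path is a single sum or product of edge labels, whereas we allow arbitrary interactions between edges.
\medskip

\textbf{Contribution and organization of the paper.}
Our main result, Theorem~\ref{thm:main}, replaces acyclicity by a much weaker hypothesis. Suppose that every strong component of $G$ is undirected or has directed treewidth at most $w$. We solve the linearization problem for the SPP$_d$ deterministically in time $L^{\bigO(1)}m^{\bigO(w)+d^{\bigO(1)}}$, where $L$ is the input length and only nonzero costs are listed. Two special cases stand out.
\begin{itemize}
\item For every fixed $d$, the problem is polynomially solvable on \emph{all undirected graphs}.
\item On digraphs of bounded directed treewidth, which include the acyclic ones, it is polynomially solvable even if $d$ is part of the input.
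\end{itemize}
We can also require $c\ge0$, and we can compute a basis of the space of linearizable instances. The restrictions on $w$ and, in the undirected case, on $d$ cannot be dropped unless $\mathrm{P}=\mathrm{NP}$.

Two limitations should be stated. First, our exponent for undirected graphs is far too large for practical use. We do not obtain time $m^{\bigO(d)}$, and for dense cost functions on acyclic digraphs the algorithm of~\cite{cela} remains faster. Second, costs do not depend on the direction in which an edge is traversed. Symmetric digraphs with different costs on opposite arcs are therefore not covered in general.

The undirected case is the heart of the paper, and its proof is elementary. It uses several known ideas. Our alternating sums over independent exchanges are a higher-order form of the four-path condition in~\cite{cela}. Choosing a solution close to a fixed subgraph and then bounding a width parameter is a familiar step in work on unique linkages~\cite{golovach,rs21}, although we use no theorem from that area. Our dynamic program combines the basis reduction of Raz and Shpilka~\cite{raz} with the bounded linkages of Johnson, Robertson, Seymour and Thomas~\cite{jrst}. The result for bounded directed treewidth is essentially this combination. Dynamic programming over cuts that a solution crosses rarely was also used recently for disjoint shortest paths~\cite{lochet}.

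Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:char} proves the characterization for undirected graphs, and Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:subspace} treats the subspace of linearizable instances and the limits of the result.

\section{Notations and preliminaries}\label{sec:prelim}

The input graph has $m\ge2$ links and no loops or isolated vertices. Parallel links are allowed. For $B\subseteq V$, let $E(B)$ be the set of links with at least one end in $B$, and let $\delta(B)$ be the set of links with exactly one end in $B$. The strong components and the directed treewidth of a mixed graph are those of the digraph obtained by replacing each edge by two opposite arcs. A strong component is \emph{undirected} if all links inside it are edges.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Problem:} Linearization of the SPP$_d$ (\Lin)\\[0.6ex]
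\textbf{Instance:} A mixed graph $G$, vertices $s\ne t$, and a rational cost function $q$ of order $d$, given by the list of its nonzero values.\\[0.6ex]
\textbf{Task:} Return a function $c$ that linearizes $q$, or report that there is none.
\end{minipage}}
\end{center}

We reduce this problem to a small system of linear equations. Let $\cS$ be a family of subsets of $E$. The \emph{signature} of a path $P$ is the vector $\sigma(P)\in\{0,1\}^{\cS}$ whose entry at $S$ is $1$ iff $S\subseteq P$.

\begin{definition}
A set $\cT\subseteq\Pst$ is a \emph{test set} for $\cS$ if the signatures of $\cT$ and of $\Pst$ span the same real vector space.
\end{definition}

\begin{proposition}\label{prop:test}
Let $\cS$ contain all singletons and all sets $S$ with $q(S)\ne0$, and let $\cT$ be a test set for $\cS$. Then $c$ linearizes $q$ iff $f_q(P)=\sum_{e\in P}c(e)$ for all $P\in\cT$.
\end{proposition}
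\begin{proof}
The difference of the two sides is a linear function of $\sigma(P)$. \qed
\end{proof}

A \emph{hierarchy} on $V$ is obtained by starting from the singletons and repeatedly merging two current sets until only $V$ remains. All sets that occur in this process are its \emph{clusters}. A path $P$ is \emph{$k$-narrow} for a hierarchy if $|P\cap\delta(B)|\le k$ for every cluster $B$.

We use two standard facts. If a family of subtrees of a forest has no $r+1$ pairwise vertex-disjoint members, then some $r$ vertices meet all its members. Every sequence of $r^2$ distinct numbers has a monotone subsequence of length $r$ (Erd\H{o}s and Szekeres~\cite{es}).

\section{A characterization for undirected graphs}\label{sec:char}

In this section $G$ is connected and undirected, and $d\ge1$. Put
\[
 \ell:=4(d+1),\qquad h:=\ell^8 .
\]
Let $T$ be a depth-first search tree of $G$ rooted at $s$. Thus every edge of $G$ joins a vertex to one of its ancestors in $T$. Number the edges of $G$ so that the edges of $T$ come first, and give the $i$-th edge the \emph{weight} $2^i$. These weights have nothing to do with the costs. For $X\subseteq V$, let $F_X$ be the minimum spanning forest of $G-X$. By Kruskal's algorithm, $T-X\subseteq F_X$.

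We define a hierarchy $\cH_X$ as follows. Root each component of $F_X$ arbitrarily, and let $V_u$ consist of $u$ and its descendants. If $v$ has children $u_1,\dots,u_p$, form $V_v$ by merging $V_{u_1},\dots,V_{u_p},\{v\}$ one after another. At the end, merge the components of $F_X$ and the vertices of $X$ one after another.

\begin{theorem}\label{thm:narrow}
Let $q$ have order $d$. If $f_q$ is nonzero on some path in $\Pst$, then it is nonzero on a path in $\Pst$ that is $h^{30}$-narrow for $\cH_X$, for some $X\subseteq V$ with $|X|<h$.
\end{theorem}

Subtracting a linear function from $f_q$ gives the announced characterization: $c$ linearizes $q$ iff it gives the correct cost to all these narrow paths. The proof of Theorem~\ref{thm:narrow} needs two lemmas.

\subsection{Independent exchanges}

\begin{definition}
Pairwise disjoint nonempty edge sets $D_0,\dots,D_d$ are \emph{independent exchanges} for $P\in\Pst$ if
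\[
 P_M:=P\mathbin{\triangle}\bigcup_{i\in M}D_i
\]
belongs to $\Pst$ for every $M\subseteq\{0,\dots,d\}$. A forest $F\subseteq G$ is \emph{tight} for $P$ if $P\cup F$ does not contain $d+1$ independent exchanges for $P$.
\end{definition}

\begin{lemma}\label{lem:tight}
Let $q$ have order $d$, and let $P$ be the lightest path in $\Pst$ with $f_q(P)\ne0$. Let $F\subseteq G$ be a forest such that the heaviest edge of every cycle in $P\cup F$ lies on $P$. Then $F$ is tight for $P$.
\end{lemma}
\begin{proof}
Let $Q\ne P$ be an $s$-$t$-path in $P\cup F$. All degrees in $P\mathbin{\triangle}Q$ are even, so its heaviest edge lies on a cycle within $P\mathbin{\triangle}Q$. This edge therefore belongs to $P\setminus Q$. Hence $Q$ is lighter than $P$, and $f_q(Q)=0$.

Suppose that $D_0,\dots,D_d$ are independent exchanges in $P\cup F$. A set $S$ with $|S|\le d$ is disjoint from some $D_i$, and then the condition $S\subseteq P_M$ does not depend on whether $i\in M$. Consequently
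\[
 \sum_M(-1)^{|M|}f_q(P_M)=0 .
\]
But the term with $M=\emptyset$ is the only nonzero one, a contradiction. \qed
\end{proof}

\subsection{The structure of tight forests}

\begin{lemma}\label{lem:structure}
Let the forest $F$ be tight for $P\in\Pst$. There is a set $H\subseteq V$ with $|H|<h$ that has the following property. If $U$ and $W$ are vertex-disjoint subtrees of $F-H$ and all degrees in $U$ are at most $\Delta$, where $\Delta\ge1$, then at most $\Delta h^3$ edges of $P$ join $U$ to $W$.
\end{lemma}

\begin{proof}
Write $<$ for the order of the vertices along $P$. An \emph{ear} is a path of positive length in $F$ that has both ends on $P$, but no inner vertex and no edge on $P$. Replacing the subpath of $P$ between the ends of an ear by that ear is called a \emph{shortcut}. Any $d+1$ ears with disjoint interiors that span edge-disjoint subpaths of $P$ would give independent exchanges, so such ears do not exist. We build $H$ in three steps and verify its property in a fourth.

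\medskip\noindent\emph{Step 1: limiting attachments.}
Call a subtree of $F-V(P)$ \emph{large} if at least $d+2$ vertices of $P$ are adjacent to it in $F$. Suppose that there are $d+1$ disjoint large subtrees. Walk along $P$ until two neighbours of one of them have been seen, and take the ear through that subtree between these two neighbours. Every other subtree has at most one neighbour before the current vertex. Discard the used subtree and start again at the current vertex. This produces $d+1$ shortcuts of the excluded kind.

So there is a set $Z$ of at most $d$ vertices that meets all large subtrees. For an ear $A$ avoiding $Z$, let $N(A)$ be the set of vertices of $P$ adjacent in $F$ to the component of $F-V(P)-Z$ that contains the interior of $A$. If $A$ is a single edge, let $N(A)$ consist of its ends. In both cases $|N(A)|\le d+1$.

Start with $H:=Z$. Below we select ears in $F-H$, and at the end of each round we add $N(A)$ to $H$ for every ear $A$ selected in that round. An ear that avoids $Z$ and meets $A$ has an end in $N(A)$. Hence ears selected in different rounds are vertex-disjoint.

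\medskip\noindent\emph{Step 2: removing shortcuts.}
In each round, consider the ears of $F-H$ whose ends both come after the ends of the previously selected ear. Select one whose later end is as early as possible. This process stops after at most $d$ rounds. Deleting the later ends of the selected ears splits $P$ into at most $d+1$ subpaths, which we call \emph{parts}. By the greedy choice, from now on
\begin{equation}\label{eq:noear}
\text{no ear of $F-H$ has both ends in the same part.}
\end{equation}

\noindent\emph{Step 3: removing twists.}
A \emph{twist} consists of three vertex-disjoint ears $A_1,A_2,A_3$, where $A_i$ has ends $a_i$ and $b_i$, such that $a_1<a_2<a_3$ lie in one part and $b_2$ does not lie between $b_1$ and $b_3$. In each round, consider the twists in $F-H$ whose $a_1$ comes after the $a_3$ of the previously selected twist. Select one whose $a_3$ is as early as possible. We claim that there are fewer than $\ell^7$ rounds.

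Otherwise $\ell^7/(d+1)=4\ell^6$ selected twists have their $a$-ends in the same part $I$. They occupy disjoint subpaths of $I$, and we order them accordingly. By \eqref{eq:noear}, their $b$-ends lie outside $I$. The \emph{span} of a twist is the shortest subpath of $P$ containing $b_1,b_2,b_3$. Either $\ell^2$ of the spans are pairwise disjoint, or fewer than $\ell^2$ vertices meet them all. In the latter case $4\ell^4$ spans share a vertex.

\smallskip\noindent\emph{Case A: there are $\ell^2$ disjoint spans.}
At most one of them meets $I$, since such a span contains $I$. So at least $(\ell/2)^2$ of them lie in the same component $J$ of $P-V(I)$. Among these we find $\ell/2=2(d+1)$ whose order on $J$ is monotone in the order of the twists. Direct $J$ so that this order is increasing.

Each of these twists has two ears that occur in opposite orders on $I$ and on $J$. Insert these two ears, and delete the subpaths of $I$ and of $J$ between their ends. This joins the beginning of $I$ to the end of $J$, and the beginning of $J$ to the end of $I$. Doing the same for the next twist restores the original connections. Group the twists into $d+1$ consecutive pairs, and let $D_i$ consist of the edges inserted or deleted for the $i$-th pair. Any collection of the $D_i$ replaces $I$ and $J$ by two disjoint paths with the same ends as before. So the $D_i$ are independent exchanges, a contradiction.

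\smallskip\noindent\emph{Case B: $4\ell^4$ spans contain a vertex $v$.}
At most one of these twists has an ear ending in $v$. Each of the others has $b$-ends on both sides of $v$, and hence in two different components of $P-V(I)-v$. There are at most three such components. So there are two of them, $J$ and $K$, such that $\ell^4$ twists have both an ear to $J$ and an ear to $K$. Fix one such \emph{$J$-ear} and \emph{$K$-ear} in each twist. Applying the Erd\H{o}s--Szekeres theorem twice, we keep $\ell$ twists for which the ends on $J$ and the ends on $K$ both form monotone sequences. Direct $J$ and $K$ so that both sequences increase. Write $I^-,J^-,K^-$ for the first vertices of the three paths and $I^+,J^+,K^+$ for their last vertices.

A \emph{$J$-switch} at two consecutive twists inserts their $J$-ears and deletes the subpaths of $I$ and of $J$ between the ends of these ears. A \emph{$K$-switch} is defined in the same way. Split the twists into $d+1$ consecutive groups of four. In one group, perform a $J$-switch at the first two twists and a $K$-switch at the last two. This replaces $I,J,K$ by three disjoint paths whose ends are paired according to
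\[
 \pi_J=\{I^-J^-,\;K^-J^+,\;I^+K^+\};
\]
see Figure~\ref{fig:switch}. Now concatenate two stretches that both realize $\pi_J$. The path from $K^-$ passes through the junctions on $J$, $I$ and $K$, in this order, and ends in $J^+$. So no cycle is formed, and the pairing is again $\pi_J$. (This is the familiar Temperley--Lieb relation $e_1e_2e_1=e_1$.) By induction, performing the operation in any nonempty collection of groups gives three disjoint paths with pairing $\pi_J$. With the roles of $J$ and $K$ exchanged, we always obtain
\[
 \pi_K=\{I^-K^-,\;J^-K^+,\;I^+J^+\}.
\]

\begin{figure}[tb]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.65]
\foreach \y/\n in {2/J,1/I,0/K}{
 \draw[dotted] (0,\y)--(7,\y);
 \node[left] at (0,\y) {$\n^-$};
 \node[right] at (7,\y) {$\n^+$};}
\draw[very thick] (0,2)--(1.5,2)--(1.5,1)--(0,1);
\draw[very thick] (7,2)--(2.8,2)--(2.8,1)--(4.2,1)--(4.2,0)--(0,0);
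\draw[very thick] (7,1)--(5.5,1)--(5.5,0)--(7,0);
\end{tikzpicture}
\caption{A $J$-switch followed by a $K$-switch. Vertical lines are ears, and dotted subpaths are deleted.}
\label{fig:switch}
\end{figure}

One of these two pairings turns $P$ into another $s$-$t$-path. To see this, close $P$ to a cycle with an auxiliary edge $ts$, and traverse the cycle starting from $I^-$ along $I$. By symmetry, assume that $J$ is met before $K$. The table lists the four possible directions in which $J$ and $K$ are traversed. A dash is one of the three new paths, and $\sim$ is one of the three unchanged paths of the cycle outside $I,J,K$.
\[
\begin{array}{l@{\quad}l@{\quad}c@{\quad}l}
J&K&\text{pairing}&\text{resulting cycle}\\ \hline
\text{forward}&\text{forward}&\pi_K& I^-\!-K^-\sim J^+\!-I^+\sim J^-\!-K^+\sim I^-\\
\text{forward}&\text{backward}&\pi_J& I^-\!-J^-\sim I^+\!-K^+\sim J^+\!-K^-\sim I^-\\
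\text{backward}&\text{forward}&\pi_J& I^-\!-J^-\sim K^-\!-J^+\sim I^+\!-K^+\sim I^-\\
\text{backward}&\text{backward}&\pi_J& I^-\!-J^-\sim K^+\!-I^+\sim J^+\!-K^-\sim I^-
\end{array}
\]
In each row we get a single cycle, and it contains the auxiliary edge. Thus the $d+1$ groups give independent exchanges, again a contradiction. This proves the claim.

\smallskip
The set $H$ is now complete, and
\[
 |H|\le d+d(d+1)+3(d+1)\ell^7<h .
\]
Call the components of $P-H$ \emph{segments}. There are at most $h$ of them, and each lies in a part. Since every selected $a_3$ belongs to $H$, the greedy choice gives that
\begin{equation}\label{eq:notwist}
\text{no twist in $F-H$ has $a_1,a_2,a_3$ in the same segment.}
\end{equation}

\noindent\emph{Step 4: counting the edges between $U$ and $W$.}
Suppose that more than $\Delta h^3$ edges of $P$ join $U$ to $W$. More than $\Delta h^2$ of them lie in one segment $I$. A \emph{run} is a component of $I-V(W)$ that contains a vertex of $U$ and has a vertex of $W$ next to it on both sides along $I$. Each run accounts for at most two of these edges, and the other components account for at most two in total. So the number of runs exceeds
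\[
 \Delta h^2/2-1\ \ge\ h(\Delta+1)(d+1).
\]

A path in $F$ between two vertices of $P$ decomposes into ears and edges of $P$. Apply this to a path in $U$ from one run to another. It cannot leave the first run along an edge of $P$, because that edge would lead into $W$. Hence for each run we can choose an ear in $U$ that starts in the run and ends outside it. By \eqref{eq:noear}, it ends in a segment other than $I$. More than $(\Delta+1)(d+1)$ of the chosen ears end in the same segment $J$, and they have distinct starting points.

Fix one of these ears, $A$, and let $b$ be its end in $J$. At most $d+1$ of the ears share an inner vertex with $A$, since these start in $N(A)$. Likewise, at most $d+1$ of the ears have any given last edge, so at most $\Delta(d+1)$ of them end in $b$. Therefore one of the ears is disjoint from $A$.

We now have disjoint ears $A_1,A_3$ in $U$, with ends $a_1<a_3$ in different runs of $I$ and ends $b_1,b_3$ in $J$. Let $Y$ be the set of vertices of $P$ strictly between $a_1$ and $a_3$ or strictly between $b_1$ and $b_3$. The run containing $a_1$ is followed by a vertex of $W$ in $Y$ and preceded by a vertex of $W$ outside $Y$. The path in $W$ between these two vertices cannot leave $Y$ along an edge of $P$, since $a_1,a_3,b_1,b_3$ lie in $U$. So $W$ contains an ear $A_2$ with exactly one end in $Y$. It is disjoint from $A_1$ and $A_3$.

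If this end lies between $a_1$ and $a_3$, then $A_1,A_2,A_3$ form a twist with $a$-ends in $I$. Otherwise they form a twist with $a$-ends in $J$, after renaming. Both possibilities contradict \eqref{eq:notwist}. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:narrow}}

Let $P$ be the lightest path in $\Pst$ with $f_q(P)\ne0$. For $z\notin X$, a \emph{branch} of $F_X$ at $z$ is a component of $F_X-z$ that is adjacent to $z$ in $F_X$. Call $z$ a \emph{hub} for $X$ if at least $h^6$ branches at $z$ meet $P$. We first remove all hubs and then bound the cuts.

\medskip\noindent\textbf{Claim.} \emph{Some set $X$ with $|X|<h$ has no hub.}

\smallskip\noindent
Suppose not. Starting from $X_0=\emptyset$, choose a hub $z_i$ for $X_{i-1}$ and put $X_i=X_{i-1}\cup\{z_i\}$, for $i=1,\dots,h$. Let $R$ be the union of the paths in $T$ from $s$ to $z_1,\dots,z_h$. The vertices of $R$ can be partitioned into at most $h$ paths of $R$. After deleting $r$ vertices, at most $h+r$ paths suffice. Call the components of $T-V(R)$ \emph{pendant trees}. Since $T$ is a depth-first search tree, no edge of $G$ joins two different pendant trees.

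Consider the branches of $F_{X_{i-1}}$ at $z_i$. We have $T-X_i\subseteq F_{X_{i-1}}-z_i$, and $R-X_i$ is covered by at most $2h$ of its paths. So at most $2h$ branches meet $R$. Any other branch is connected in $G-V(R)$ and thus lies in a pendant tree. That pendant tree is connected in $T-X_i$, so it equals the branch.

For such a branch $C$, let $e_C$ be the edge of $F_{X_{i-1}}$ joining it to $z_i$. This is the only edge of $F_{X_{i-1}}$ leaving $C$. Consequently
\begin{equation}\label{eq:lightest}
\text{$e_C$ is the lightest edge of $G-X_{i-1}$ leaving $C$.}
\end{equation}

At most $2h$ pendant trees are joined to $X_h$ by an edge of $P$; discard them. Each $z_i$ retains at least $h^6-4h\ge 7h^5$ branches that are pendant trees and meet $P$. So we can choose disjoint families $\cC_1,\dots,\cC_h$, where $\cC_i$ consists of $7h^4$ such branches at $z_i$. Let $F$ be the tree formed by $R$, the chosen pendant trees $C$, and the edges $e_C$ joining each $C\in\cC_i$ to $z_i$.

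We check the hypothesis of Lemma~\ref{lem:tight}. Suppose that the heaviest edge of a cycle in $P\cup F$ is not on $P$. It is not in $T$ either, because the edges of $T$ are the lightest ones and contain no cycle. So it equals $e_C$ for some chosen $C$. The cycle has a second edge leaving $C$. This edge lies on $P$ and therefore has no end in $X_h$. By \eqref{eq:lightest} it is heavier than $e_C$, a contradiction. Hence $F$ is tight for $P$.

Take $H$ from Lemma~\ref{lem:structure}. Since $|H|<h$, some $z_i$ is not in $H$. Let $W$ be the subtree of $F$ formed by $z_i$ and the members of $\cC_i$ that avoid $H$. There are at least $7h^4-h$ such members. Each meets $P$ and does not contain $s$, so an edge of $P$ leaves it. That edge ends in $R-X_h$. At most $2h$ of these edges end in $H$. The others end in $R-X_h-H$, which is covered by at most $3h$ paths of $F-H$, all disjoint from $W$. Applying Lemma~\ref{lem:structure} to each of these paths with $\Delta=2$ gives
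\[
 7h^4-3h\le 3h\cdot 2h^3 .
\]
This is false, and the claim follows.

\medskip
Fix $X$ as in the claim. Let $F'$ consist of the vertices of $P-X$ and all paths of $F_X$ between them. All degrees in $F'$ are less than $h^6$. Moreover, $F'$ has at most $h$ components, because $P-X$ has at most $h$ components and each lies in one component of $G-X$.

Obtain $F$ from $F'$ by deleting the edges that are not in the minimum spanning forest of $P\cup F_X$. The minimum spanning forest of $(P-X)\cup F_X$ is $F_X$. Adding the at most $2h$ edges of $P$ incident with $X$ displaces at most $2h$ of its edges. So at most $2h$ edges of $F'$ are deleted. The heaviest edge of a cycle in $P\cup F$ is not in the minimum spanning forest of $P\cup F_X$, and hence lies on $P$. By Lemma~\ref{lem:tight}, $F$ is tight for $P$. Let $H$ now be the set given by Lemma~\ref{lem:structure} for this forest.

Let $u$ be a vertex of $F_X$ that is not a root, and let $g$ be the edge to its parent. The forest $F-g-H$ has at most $h+2h+1+h\cdot h^6\le2h^7$ components. Each lies inside $V_u$ or is disjoint from $V_u$, and together they cover $V(P)\setminus(X\cup H)$. So an edge of $P\cap\delta(V_u)$ either has an end in $X\cup H$, or joins a component inside $V_u$ to a component outside. There are at most $h^{14}$ such pairs of components. Lemma~\ref{lem:structure} with $\Delta=h^6$ gives
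\[
 |P\cap\delta(V_u)|\le 4h+h^{14}\cdot h^9\le h^{24}.
\]

Finally, every cluster $B$ of $\cH_X$ is of one of three kinds.
\begin{itemize}
\item It is a singleton. Then $|P\cap\delta(B)|\le2$.
\item It is a union of sets $V_u$ for children $u$ of one vertex. Fewer than $h^6$ of these sets meet $P$, so $|P\cap\delta(B)|\le h^{30}$.
\item It is a union of components of $G-X$ and vertices of $X$. Then every edge in $\delta(B)$ has an end in $X$, so $|P\cap\delta(B)|\le2h$.
\end{itemize}
Thus $P$ is $h^{30}$-narrow for $\cH_X$. \qed

\section{A polynomial time algorithm for the \Lin}\label{sec:algo}

We now return to mixed graphs and state the main result.

\begin{theorem}\label{thm:main}
Let $w\ge0$ and $d\ge1$ be given integers, let $G$ be a mixed graph with vertices $s\ne t$, and let $\cS$ be a nonempty family of subsets of $E$. Suppose that every strong component of $G$ satisfies at least one of the following conditions:
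\begin{enumerate}
\item[(a)] it has directed treewidth at most $w$;
\item[(b)] it is undirected and contains at most $d$ links of each member of $\cS$.
\end{enumerate}
Put $\tau=m^{\bigO(w)+d^{\bigO(1)}}$, or $\tau=m^{\bigO(w+1)}$ if all components satisfy~(a). Then a test set for $\cS$ with at most $|\cS|$ paths can be computed in time $|\cS|^{\bigO(1)}\tau$.

If the hypothesis holds for the sets $S$ with $q(S)\ne0$, then the linearization problem for $q$ can be solved in time $L^{\bigO(1)}\tau$, where $L$ is the input length. This remains true if the linearizing function is required to be nonnegative.
\end{theorem}

\subsection{Spanning the narrow paths}

\begin{lemma}\label{lem:dp}
Given $\cS$, a hierarchy on $V$ and $k\ge1$, one can compute in time $|\cS|^{\bigO(1)}m^{\bigO(k)}$ at most $|\cS|$ paths in $\Pst$ such that the span of their signatures contains the signature of every $k$-narrow path in $\Pst$.
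\end{lemma}
\begin{proof}
We may assume $k\le m$. A \emph{fragment} on a cluster $B$ is a set $Q\subseteq E(B)$, with a permitted direction chosen for each link, such that:
\begin{itemize}
\item each vertex of $B\setminus\{s,t\}$ has indegree and outdegree both $0$ or both $1$;
\item if $s\in B$, it has indegree $0$ and outdegree $1$, and if $t\in B$, it has indegree $1$ and outdegree $0$;
\item $Q$ has no cycle with all vertices in $B$, and $|Q\cap\delta(B)|\le k$.
\end{itemize}
The fragments on $V$ are exactly the paths in $\Pst$. If $P$ is $k$-narrow, then $P\cap E(B)$ is a fragment on $B$.

Following a fragment through $B$ matches its entering links and $s$ (if $s\in B$) with its leaving links and $t$ (if $t\in B$). The \emph{type} of the fragment consists of its directed links in $\delta(B)$ and this matching. There are $m^{\bigO(k)}$ types. Let $\sigma_B(Q)\in\{0,1\}^{\cS}$ have entry $1$ at $S$ iff $S\cap E(B)\subseteq Q$.

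Suppose that $B$ arises by merging $B_1$ and $B_2$. Fragments $Q_1$ on $B_1$ and $Q_2$ on $B_2$ are \emph{compatible} if they use the same directed links between $B_1$ and $B_2$ and their union is a fragment on $B$. Compatibility and the type of the union depend only on the types of $Q_1$ and $Q_2$. For compatible fragments,
\begin{equation}\label{eq:product}
 \sigma_B(Q_1\cup Q_2)=\sigma_{B_1}(Q_1)\odot\sigma_{B_2}(Q_2),
\end{equation}
where $\odot$ is the entrywise product.

Process the clusters from the bottom up. For a singleton, generate all its fragments. For any other cluster, generate the unions of all compatible pairs of fragments stored for $B_1$ and $B_2$. For each type, store a subset of the generated fragments whose vectors $\sigma_B$ form a basis of the span of all generated vectors of that type. At most $|\cS|$ fragments are stored per type, and Gaussian elimination on $0$-$1$ vectors finds them within the stated time.

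Let $P$ be $k$-narrow. We claim that $\sigma_B(P\cap E(B))$ lies in the span of the vectors stored for the type of $P\cap E(B)$. This is clear for singletons. It follows for the other clusters by induction, since the right side of \eqref{eq:product} is bilinear and compatibility depends only on types. The case $B=V$ proves the lemma. \qed
\end{proof}

\subsection{Components of bounded directed treewidth}

A \emph{haven of order $r$} in a digraph $G$ assigns to every set $Z$ of fewer than $r$ vertices a strong component $\beta(Z)$ of $G-Z$, such that $\beta(Z)\subseteq\beta(Z')$ whenever $Z'\subseteq Z$. We need only one fact about directed treewidth: a digraph with a haven of order $r$ has directed treewidth at least $r-1$~\cite{jrst}. The following construction is a variant of the decomposition in~\cite{jrst}.

\begin{lemma}\label{lem:dtw}
If $G$ is strongly connected and has directed treewidth at most $w$, then one can compute in time $m^{\bigO(w+1)}$ a hierarchy for which every simple path is $(8w+18)$-narrow.
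\end{lemma}
\begin{proof}
For every $Y\subseteq V$ there is a set $Z$ with $|Z|\le w+1$ such that each strong component of $G-Z$ contains at most $|Y|/2$ vertices of $Y$. Otherwise the components containing a majority of $Y$ would form a haven of order $w+2$. We can find $Z$ by enumeration.

We recursively build a hierarchy on a strong component $C$ of $G-Y$, where $|Y|\le2w+4$. Initially $C=V$ and $Y=\emptyset$. If $|C|>1$, find $Z$ as above and add a vertex of $C$ to it, so that $|Z|\le w+2$. Let $C_1,\dots,C_p$ be the strong components of $G[C\setminus Z]$ in topological order. They are also strong components of $G-(Y\cup Z)$.

Let $C_j'$ be the strong component of $G-Z$ containing $C_j$. Then $C_j$ is a strong component of $G-Y_j$, where $Y_j=Z\cup(Y\cap C_j')$. Since $|Y_j|\le2w+4$ and $|C_j|<|C|$, we can recurse on each $C_j$. Afterwards, merge $C_1,\dots,C_p$ and the vertices of $C\cap Z$ one after another. There are at most $|V|$ calls with $|C|>1$.

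For a simple path $P$, the graph $P-(Y\cup Z)$ consists of at most $3w+7$ paths. Each of them meets $C$ in at most one subpath, because $C$ is a strong component of $G-Y$. That subpath visits the sets $C_j$ in increasing order, so it meets $C_1\cup\dots\cup C_j$ in at most one subpath. Counting also the vertices of $Z$, we see that $P$ has at most $4w+9$ maximal subpaths in any of the new clusters. Each contributes at most two links to the cut. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

First consider one strong component $C$ and vertices $x,y\in C$. We compute a test set of $x$-$y$-paths in $G[C]$ for the family obtained by intersecting the members of $\cS$ with the links of $G[C]$. If $x=y$, we take the trivial path. Otherwise there are two cases.

If $C$ satisfies (a), we apply Lemma~\ref{lem:dp} to the hierarchy of Lemma~\ref{lem:dtw}.

If $C$ satisfies (b), we carry out the construction of Section~\ref{sec:char} for $G[C]$, $x$ and $y$. For every $X\subseteq C$ with $|X|<h$, we apply Lemma~\ref{lem:dp} to $\cH_X$ with $k=h^{30}$. Suppose that the resulting paths together were not a test set. Then some linear function of the signature would vanish on all of them, but not on all $x$-$y$-paths. This function has the form $f_q$ for a cost function $q$ of order $d$. By Lemma~\ref{lem:dp} it vanishes on all the narrow paths, which contradicts Theorem~\ref{thm:narrow}. So we have a test set, and we keep a basis of it. Since $h^{30}=(4d+4)^{240}$, the time is $|\cS|^{\bigO(1)}m^{d^{\bigO(1)}}$.

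It remains to combine the components. Merge them one after another in topological order, and run the recursion of Lemma~\ref{lem:dp} with $k=2$, starting from the components instead of the singletons. Every $s$-$t$-path uses at most two links in the cut of each set that occurs.

To initialize the recursion on a component $C$, note that the restriction of an $s$-$t$-path to $E(C)$ is either empty or consists of an $x$-$y$-path in $G[C]$, an entering arc at $x$ unless $x=s$, and a leaving arc at $y$ unless $y=t$. We generate the empty fragment if $s,t\notin C$, and all fragments of the second form whose $x$-$y$-path belongs to the test set computed above. Once $x$, $y$ and the boundary arcs are fixed, the type is fixed and $\sigma_C$ is a linear function of the signature of the $x$-$y$-path. So the induction in Lemma~\ref{lem:dp} applies to every path in $\Pst$, and it yields a test set for $\cS$.

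For the linearization problem, let $\cS$ consist of the singletons and the sets $S$ with $q(S)\ne0$. By Proposition~\ref{prop:test}, the linearizing functions are the solutions of a system of at most $|\cS|$ linear equations. We solve it by Gaussian elimination, or by linear programming if $c\ge0$ is required. \qed

\section{The subspace of linearizable instances and the limits of the result}\label{sec:subspace}

For fixed $G$, $s$, $t$ and $d$, the linearizable cost functions of order $d$ form a vector space $\mathcal{L}_d$. On acyclic digraphs a basis can be found in polynomial time, as shown in~\cite{huso21} for $d=2$ and in~\cite{cela} for every fixed $d$. Test sets do not depend on the costs, so this carries over to our setting.

\begin{corollary}
Fix $d$ and $w$. If every strong component of $G$ is undirected or has directed treewidth at most $w$, then a basis of $\mathcal{L}_d$ can be computed in polynomial time.
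\end{corollary}
\begin{proof}
Compute a test set $\cT$ for the family of all sets of at most $d$ links. The equations $f_q(P)=\sum_{e\in P}c(e)$ for $P\in\cT$ form a homogeneous linear system in $(q,c)$. By Proposition~\ref{prop:test}, $\mathcal{L}_d$ is the projection of its solution space onto the coordinates of $q$. \qed
\end{proof}

Without a bound on $w$ the problem is coNP-complete~\cite{cela21}. The bound on $d$ in condition~(b) is needed as well, although condition~(a) requires none.

\begin{proposition}
If $d$ is part of the input, then deciding linearizability on undirected graphs is coNP-hard, even when $q$ has only one nonzero value.
\end{proposition}
\begin{proof}
Take an instance $(G_0,x,y)$ of the Hamiltonian $x$-$y$-path problem. Replace each vertex $v$ by an edge $v'v''$, and each edge $uv$ by all four edges between $\{u',u''\}$ and $\{v',v''\}$. The new graph has an $x'$-$y''$-path containing all edges $v'v''$ iff $G_0$ has a Hamiltonian $x$-$y$-path.

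Put $s=x'$. Add new vertices $z$ and $t$, two paths of length two from $y''$ to $z$, and two paths of length two from $z$ to $t$, all with new middle vertices. Let $e$ be an edge of the first pair of paths and $e'$ an edge of the second. Give cost $1$ to the set consisting of $e$, $e'$ and all edges $v'v''$, and cost $0$ to all other sets.

If there is no Hamiltonian path, then $f_q=0$ on $\Pst$ and the instance is linearizable. Otherwise some $s$-$y''$-path has four extensions to $t$, of which the one containing both $e$ and $e'$ costs $1$ and the others cost $0$. Under linear costs, the extensions containing both and neither of $e,e'$ have the same total cost as the other two. So the instance is not linearizable. \qed
\end{proof}

We leave open whether the undirected problem can be solved in time $m^{\bigO(d)}$, and whether it stays polynomial when costs depend on the direction of traversal. In the latter setting the exchanges in Case~B of Lemma~\ref{lem:structure} may reverse long subpaths, and the cancellation in Lemma~\ref{lem:tight} then fails.

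\begin{thebibliography}{99}

\bibitem{bookhold} Bookhold, I.: A contribution to quadratic assignment problems. Optimization \textbf{21}, 933--943 (1990)

\bibitem{cela21} \c{C}ela, E., Klinz, B., Lendl, S., Orlin, J.B., Woeginger, G.J., Wulf, L.: Linearizable special cases of the quadratic shortest path problem. In: WG 2021. LNCS, vol. 12911, pp. 245--256. Springer (2021)

\bibitem{cela} \c{C}ela, E., Klinz, B., Lendl, S., Woeginger, G.J., Wulf, L.: A linear time algorithm for linearizing quadratic and higher-order shortest path problems. Math. Program. \textbf{210}, 165--188 (2025). Conference version: arXiv:2303.00569

\bibitem{custic} \'{C}usti\'{c}, A., Punnen, A.P.: A characterization of linearizable instances of the quadratic minimum spanning tree problem. J. Comb. Optim. \textbf{35}, 436--453 (2018)

\bibitem{es} Erd\H{o}s, P., Szekeres, G.: A combinatorial problem in geometry. Compositio Math. \textbf{2}, 463--470 (1935)

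\bibitem{golovach} Golovach, P.A., Stamoulis, G., Thilikos, D.M.: Combing a linkage in an annulus. SIAM J. Discrete Math. \textbf{37} (2023)

\bibitem{huso18} Hu, H., Sotirov, R.: Special cases of the quadratic shortest path problem. J. Comb. Optim. \textbf{35}, 754--777 (2018)

\bibitem{huso21} Hu, H., Sotirov, R.: The linearization problem of a binary quadratic problem and its applications. Ann. Oper. Res. \textbf{307}, 229--249 (2021)

\bibitem{huynh} Huynh, T.: The $k$-disjoint paths problem for group-labelled graphs. arXiv:2611.34307 (2026)

\bibitem{jrst} Johnson, T., Robertson, N., Seymour, P.D., Thomas, R.: Directed tree-width. J. Combin. Theory Ser. B \textbf{82}, 138--154 (2001)

\bibitem{kawase} Kawase, Y., Kobayashi, Y., Yamaguchi, Y.: Finding a path with two labels forbidden in group-labeled graphs. J. Combin. Theory Ser. B \textbf{143}, 65--122 (2020)

\bibitem{liuyoo} Liu, C.-H., Yoo, Y.: Disjoint paths problem with group-expressable constraints. In: STOC 2025. ACM (2025)

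\bibitem{lochet} Lochet, W., Ramanujan, M.S., Saurabh, S.: Directed disjoint shortest paths via guillotine cuts. arXiv:2611.36548 (2026)

\bibitem{raz} Raz, R., Shpilka, A.: Deterministic polynomial identity testing in non-commutative models. Comput. Complexity \textbf{14}, 1--19 (2005)

\bibitem{rs21} Robertson, N., Seymour, P.D.: Graph minors. XXI. Graphs with unique linkages. J. Combin. Theory Ser. B \textbf{99}, 583--616 (2009)

\bibitem{rostami} Rostami, B., Chassein, A., Hopf, M., Frey, D., Buchheim, C., Malucelli, F., Goerigk, M.: The quadratic shortest path problem: complexity, approximability, and solution methods. European J. Oper. Res. \textbf{268}, 473--485 (2018)

\end{thebibliography}
\end{document}
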